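\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{\bf On the optimal proofs of nonlocality without inequalities for a single photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a photon shared equally among $N$ sites, the argument of Heaney {\it et al.}, which Ghirardi derived from locality alone, exposes a conflict with quantum mechanics in all but a fraction $N/2^{N-1}$ of the runs. We determine how small this fraction can be made. If each site has $m$ settings besides photon counting, the optimum over all measurements is $N^{-(m-1/2+o(1))N}$ as $N\to\infty$. It is thus superexponentially small even with two settings per site, as in the original argument. Nor are many sites needed: for every fixed $N\geq3$ the optimum tends to zero exponentially in $m$, and no faster. We also prove that a single-photon state with arbitrary amplitudes has vanishing local content if and only if no amplitude exceeds, in modulus, the sum of the moduli of the others.
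\end{abstract}

\section{Introductory remarks}

In ref.~\cite{ghirardi}, Ghirardi re-examined a proof of nonlocality given by Heaney, Cabello, Santos and Vedral \cite{heaney}, which extends a three-site argument of Cabello \cite{cabello}. The proof concerns one photon shared among $N\geq3$ sites,
\begin{equation}\label{W}
|W_N\rangle=\frac{1}{\sqrt N}\big(|10\ldots0\rangle+|01\ldots0\rangle+\dots+|00\ldots1\rangle\big).
\end{equation}
A local theory which respects certain vanishing probabilities for $\sigma_Z$ and $\sigma_X$ must predict that all outcomes agree when $\sigma_X$ is measured everywhere. According to quantum mechanics they agree with probability $N/2^{N-1}$. We call this the {\it failure probability} of the argument. Chaves and Brask \cite{chaves} observed that it also bounds the {\it local content} \cite{epr2}, the fraction of the runs which a local model can account for. We know of no proof without inequalities for (\ref{W}) with a smaller failure probability. In the opposite direction, Abramsky {\it et al.} \cite{abramsky} showed that for $N=3$ projective measurements give no exact all-versus-nothing proof.

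Here we ask how close to such a proof one photon can come. Let $h(N,m)$ be the infimum of the failure probability when each site can use $\sigma_Z$ and $m$ further measurements, not necessarily projective. The result of refs.~\cite{ghirardi,heaney} reads $h(N,1)\leq N/2^{N-1}$. We shall reach three conclusions.

\begin{itemize}
\item[(I)] The all-versus-nothing limit does not require $N\to\infty$. For every $N\geq3$, $h(N,m)$ tends to zero exponentially in $m$. For three sites, $h(3,2L+1)\leq3/(2^L+2^{-L})^2$.

\item[(II)] For every fixed $m\geq1$,
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{-\ln h(N,m)}{N\ln N}=m-\frac12 .
\end{equation}
In particular, $N/2^{N-1}$ is replaced by $N^{-(1/2+o(1))N}$ without adding any setting, and this exponent is optimal. Moreover, for all $N\geq3$ and $m\geq1$, $-\ln h(N,m)$ lies between two positive absolute multiples of $mN\ln N$.

\item[(III)] For a photon with nonzero amplitudes $c_1,\dots,c_N$, the local content can be made arbitrarily small if and only if $|c_k|\leq\sum_{j\neq k}|c_j|$ for every $k$.
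\end{itemize}

\section{Some preliminary specifications}

An {\it arrangement} provides each site with finitely many settings, among them $\sigma_Z$. Each setting is a positive operator valued measure with finitely many outcomes.\footnote{This covers measurements on the whole Fock space of a mode, since only their compression to the span of $|0\rangle$ and $|1\rangle$ matters. Our lower bounds also hold if $\sigma_Z$ is omitted, since removing a setting cannot lower the failure probability or the local content.} A {\it context} is a choice of one setting $s_j$ at each site. As in ref.~\cite{ghirardi}, a theory is {\it local} if its probabilities factorize once the complete state $\lambda$ is given,
\begin{equation}\label{loc}
P(o_1,\dots,o_N|s_1,\dots,s_N;\lambda)=\prod_jP(o_j|s_j;\lambda),
\end{equation}
the distribution of $\lambda$ being independent of the settings.

Determinism is not assumed. However, given $\lambda$ we may draw an outcome for every setting of every site, independently, from the factors in (\ref{loc}). The resulting random {\it assignment} has the same statistics as the theory \cite{fine}. We say that a site {\it holds} the outcomes assigned to it. An assignment is {\it admissible} if in every context its joint outcome has positive quantum probability. A local theory which respects the vanishing quantum probabilities produces only admissible assignments.

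Now single out a {\it final} context, and call a joint outcome of it {\it allowed} if it is part of some admissible assignment. Every local theory which respects the vanishing probabilities predicts an allowed outcome with certainty. The failure probability is the quantum probability of an allowed outcome. The number $h(N,m)$ is its infimum over all arrangements with at most $m$ settings per site besides $\sigma_Z$, and over all final contexts.

The local content of an arrangement is the largest $w$ for which the quantum probabilities obey $P\geq wP_L$, for all contexts and outcomes, with $P_L$ given by a local theory. We denote its infimum over the same arrangements by $\ell(N,m)$. If $w>0$, then $P_L$ respects the vanishing probabilities, and summing over the allowed outcomes gives
\begin{equation}\label{lh}
\ell(N,m)\leq h(N,m).
\end{equation}

Let us indicate what we owe to earlier work. We take from ref.~\cite{ghirardi} the division of the states according to the occupied site. Our chains of inferences are modelled on the ladder of Boschi, Branca, De Martini and Hardy \cite{ladder}, which concerns two qubits and whose failure probability tends to $1/2$. The local models of Sect.~5 are quantitative versions of the assignments of refs.~\cite{brassard,abramsky}, which select one half of the Bloch sphere.

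As regards local content, two qubits with Schmidt coefficients $c_1,c_2$ have local content $|c_1^2-c_2^2|$ under projective measurements \cite{portmann}. Its vanishing for a Bell pair \cite{epr2} follows from chained inequalities, at the rate $1/m$ \cite{bkp}. This extends to multipartite states from which Bell pairs can be prepared by measuring the other sites \cite{almeida,li}. By conditioning on $N-2$ empty sites one can adapt that method to (\ref{W}). It gives neither an exponential rate nor a proof without inequalities, and for unequal amplitudes such conditioning need not leave a Bell pair. Recent criteria for bipartite states of higher dimension are found in ref.~\cite{renner}.

All constants implied by the symbol $O$ below are absolute.

\section{Two strengthenings of the argument of ref.~[1]}

\subsection{The quantum state and its vanishing probabilities}

We attach the {\it label} $z\in\mathbb R$ to the outcome $(|0\rangle+z|1\rangle)/\sqrt{1+z^2}$. For $z\neq0$ the labels $z$ and $-1/z$ are the two outcomes of one projective measurement. For $\sigma_X$ the labels are $\pm1$, and the outcome ``empty'' of $\sigma_Z$ has label $0$. The sites in a set $J$ show the labels $z_j$ with probability
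\begin{equation}\label{born}
\frac{\big(\sum_{j\in J}z_j\big)^2+N-|J|}{N\prod_{j\in J}(1+z_j^2)} .
\end{equation}
Thus $N$ labels, one per site, cannot occur together if their sum is zero.

Since photon counting at all sites finds exactly one photon, an admissible assignment has exactly one occupied site, which we call $k$. Every other site holds the label $0$. We obtain the only rule that will be needed:

\begin{quote}
(R) {\it In an admissible assignment, a label held by $k$ and labels held by any selection of the other sites, one label per site, never add up to zero.}
\end{quote}

The original argument applies (R) to pairs of sites. Our gain comes from the cancellation of one large label against many small ones.

\subsection{An argument for any number of sites}

Put $n=N-1$ and fix an integer $L\geq0$. Each site receives the $m=2L+1$ measurements $M_i$, $-L\leq i\leq L$, whose outcome $+$ has label $n^i$ and whose outcome $-$ has label $-n^{-i}$. Thus $M_0=\sigma_X$. Take an admissible assignment, and call a label {\it unanimous} if all sites hold it.

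\begin{itemize}
\item If $k$ holds $a\neq0$, then by (R) no other site holds $-a$, so all the others hold $1/a$. Likewise, if another site holds $a$, then $k$ holds $1/a$. Hence the label $\pm1$ which $k$ holds for $M_0$ is unanimous. Also, whenever $a$ is unanimous, so is $1/a$.

\item Suppose that $a=\pm n^i$ is unanimous, with $0\leq i<L$. No site can hold $-na$, because the remaining $n$ sites hold $a$. So $1/(na)$ is unanimous, and by the previous step so is $na$.

\item By induction on $i$, either all the positive labels or all the negative labels are unanimous.
\end{itemize}

We conclude that {\it in any local theory which respects the vanishing probabilities, all sites give the same sign, whichever of the $M_i$ each of them measures.} The case $L=0$ is the conclusion of ref.~\cite{ghirardi}.

\subsection{A more economical argument for many sites}

Fix $m\geq1$ and an integer $q$ with $2\leq q\leq N/4$, and put $d=\lfloor N/2\rfloor-q$, so that $d\geq q$. Divide the sites into two groups $A$ and $B$, each with at least $\lfloor N/2\rfloor$ members. The numbers
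\begin{equation}
\zeta_i=(-1)^iq^{\,i-m+1/2},\qquad 0\leq i\leq2m-1,
\end{equation}
satisfy
\begin{equation}\label{zeta}
\zeta_i\,\zeta_{2m-1-i}=-1,\qquad \zeta_i+q\,\zeta_{i-1}=0 .
\end{equation}
By the first relation they are the labels of $m$ measurements, which we give to the sites of $A$. The sites of $B$ receive the $m$ measurements with labels $-\zeta_i$. Take an admissible assignment with $k\in A$; the case $k\in B$ follows by reversing all signs.

\begin{itemize}
\item Let $k$ hold $\zeta_i$ with $i\geq1$. By (R) and (\ref{zeta}), at most $q-1$ other sites of $A$ hold $\zeta_{i-1}$. Hence at least $d$ other sites of $A$ hold its partner $\zeta_{2m-i}$.

\item If $i\geq2$, then $q$ of these labels would cancel $\zeta_{2m-i+1}$. So $k$ does not hold $\zeta_{2m-i+1}$, and it holds the partner $\zeta_{i-2}$. By repetition, $k$ holds $\zeta_1$ or $\zeta_0$.

\item If $k$ holds $\zeta_1$, the first step shows that $d$ sites of $A$ hold $\zeta_{2m-1}$. If $k$ holds $\zeta_0$, no site of $B$ holds $-\zeta_0$, so all of them hold $-\zeta_{2m-1}$.
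\end{itemize}

In the final context let each site perform its measurement with a label of modulus $q^{m-1/2}$. Then {\it in any local theory which respects the vanishing probabilities, at least $d$ sites show that label.}

\section{Comparison with the quantum predictions}

Consider first Sect.~3.2, and put $T=(N-1)^L$. If all sites measure $M_L$, Eq.~(\ref{born}) gives the probability of equal signs, whence
\begin{equation}\label{up1}
h(N,2L+1)\leq\frac{N(T^2+T^{2N-2})}{(1+T^2)^N}\leq\frac{N}{(N-1)^{2L}} .
\end{equation}
For $N=3$ the middle expression is $3/(2^L+2^{-L})^2$, and (I) is proved. The original value $3/4$ becomes $12/25$, $48/289$ and $192/4225$ for $L=1,2,3$.

For even $N$ one can instead let half of the sites measure $M_L$ and the rest $M_{-L}$. Equal signs then have probability
\begin{equation}
\frac{N}{2\,(T+T^{-1})^{N-2}} ,
\end{equation}
which is $N/2^{N-1}$ for $L=0$. For six sites, two additional settings lower it from $0.1875$ to about $0.0041$.

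Consider now Sect.~3.3. By (\ref{born}), the probability that the sites in $J$ show the labels $z_j$ is at most $N(1+\max_J z_j^2)/\prod_J(1+z_j^2)$. There are fewer than $2^N$ sets of $d$ sites, so
\begin{equation}\label{up2}
h(N,m)\leq N\,2^N q^{-(2m-1)(d-1)} .
\end{equation}
For $N$ larger than an absolute constant we may take $q=\lfloor N/\ln N\rfloor$, which gives
\begin{equation}\label{up3}
-\ln h(N,m)\geq\big(m-\tfrac12\big)N\ln N-O(mN\ln\ln N).
\end{equation}
For each of the finitely many remaining $N$ we have both $h\leq N/2^{N-1}<1$ and (\ref{up1}) with $L=\lfloor(m-1)/2\rfloor$. Thus $-\ln h(N,m)$ always exceeds a positive absolute multiple of $mN\ln N$.

\section{The optimality of the result}

We must now bound from below the failure probability $h$ of an arbitrary arrangement and final context. We use local models in which the label of one site stays away from everything the other sites could cancel. These models depend on a scale $e^u$, and each setting can obstruct only a limited interval of values of $u$.

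\subsection{General measurements and a family of local models}

Splitting the outcomes into operators of rank one cannot increase the failure probability or the local content, because admissible assignments and local models survive when outcomes are merged again. So let each outcome be given by a bra $\alpha\langle0|+\beta\langle1|$. For each setting
\[
\sum|\alpha|^2=\sum|\beta|^2=1,\qquad\sum\bar\alpha\beta=0 .
\]
An outcome with $\alpha\neq0$ has the complex label $z=\beta/\alpha$. We regard $z$ as a random variable with probabilities $|\alpha|^2$, and put $\omega=\sum_{\alpha=0}|\beta|^2$. Then $\E z=0$ and $\E|z|^2+\omega=1$. If $\alpha_j\neq0$ for all $j\neq k$, a joint outcome has probability
\begin{equation}\label{born2}
P=\frac1N\,\Big|\beta_k+\alpha_k\sum_{j\neq k}z_j\Big|^2\prod_{j\neq k}|\alpha_j|^2 .
\end{equation}

For an angle $\theta$, put $x=\mathrm{Re}(e^{-i\theta}z)$ and $v=\E x^2+\omega\leq1$. Now $v$ is a nonnegative quadratic form in $(\cos\theta,\sin\theta)$ with trace $1+\omega$. So $v\geq\frac12\cos^2(\theta-\theta_0)$ for some $\theta_0$, and the average of $\ln(1/v)$ over $\theta$ is at most $\ln8$. Let $V_j$ be the sum of $\ln(1/v)$ over the settings of site $j$ other than $\sigma_Z$. We can then fix one $\theta$, common to all settings and sites, such that
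\begin{equation}\label{V}
\sum_jV_j\leq mN\ln8 .
\end{equation}
In particular every $v$ is at least $8^{-mN}$.

For real $u$ define
\[
G_u=[-2e^{-u},\,2e^u],\qquad I_u=-NG_u=[-2Ne^u,\,2Ne^{-u}].
\]
For each setting, let $g(u)$ be the probability that $x\in G_u$. The function $(x+2e^{-u})(2e^u-x)$ has mean $4-\E x^2\geq3$, is negative outside $G_u$, and never exceeds $(e^u+e^{-u})^2$. Hence
\begin{equation}\label{g1}
g(u)\geq\tfrac34\,e^{-2|u|}.
\end{equation}
Give each outcome the weight $|\alpha|^2\dist(x,I_u)^2$ if $\alpha\neq0$, and the weight $|\beta|^2$ if $\alpha=0$. Let $\Phi(u)$ be the total weight of the setting. For $\sigma_Z$ one has $g=\Phi=1$.

Suppose that $\Phi(u)>0$ for all settings of some site $k$. Define a local model $P_L$ as follows. Site $k$ chooses its outcome with probability proportional to its weight. Independently, each other site chooses among its outcomes with $x\in G_u$, with probabilities $|\alpha|^2/g(u)$. Then $-\sum_{j\neq k}x_j\in I_u$, and (\ref{born2}) gives, in every context,
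\begin{equation}\label{model}
P\geq\frac{\Phi_k(u)}{N}\,\Big(\prod_{j\neq k}g_j(u)\Big)\,P_L ,
\end{equation}
where $\Phi_k$ and $g_j$ refer to the settings of that context.

\subsection{The choice of the scale}

Put
\[
U=2m\ln(8N)+1,\qquad\eta=\frac{8^{-mN}e^{-U}}{16N},
\]
so that $\eta^2/N=e^{-O(mN)}$. We say that a setting {\it blocks} $u\in[-U,U]$ if $\Phi(u)<\eta^2$. The setting $\sigma_Z$ blocks nothing.

\begin{itemize}
\item Let a setting block both $u_1$ and $u_2\geq u_1$. Put $a=2Ne^{u_1}$, $b=2Ne^{-u_2}$ and $\delta=\dist(x,[-a,b])$. Since $[-a,b]=I_{u_1}\cap I_{u_2}$, we have $\omega+\E\delta^2\leq2\eta^2$. Averaging the inequality $(x+a)(x-b)\leq\delta^2+(a+b)\delta$ and adding $\omega$, we find
\[
v-ab\leq2\eta^2+4\sqrt2\,Ne^U\eta\leq8Ne^U\eta\leq v/2 .
\]
Thus $ab\geq v/2$. In other words, the points blocked by one setting lie in an interval of length at most
\begin{equation}\label{len}
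\ln(8N^2/v).
\end{equation}

\item Call $u\in[-U,U]$ {\it free} if at some site no setting blocks it. The free points form a closed set, since each $\Phi$ is continuous. By (\ref{V}) some site has $V_j\leq m\ln8$, and by (\ref{len}) its settings block a set of measure at most $2m\ln(8N)<U$. So there are a least free point $u_+\geq0$ and a greatest free point $u_-\leq0$. Every point strictly between them is blocked at every site, and therefore
\begin{equation}\label{Delta}
\Delta=u_+-u_-\leq2m\ln(8N).
\end{equation}
At a free point the model (\ref{model}) respects the vanishing probabilities, so it produces only allowed outcomes. From now on let $g_j$ refer to the final context. Summing (\ref{model}) over the allowed outcomes gives, for both signs,
\begin{equation}\label{hlow}
h\geq e^{-O(mN)}\prod_{j=1}^Ng_j(u_\pm).
\end{equation}

\item Since $G_{u_-}\cup G_{u_+}\supseteq G_0$, Eq.~(\ref{g1}) shows that
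\begin{equation}\label{g2}
\max\{g_j(u_-),g_j(u_+)\}\geq3/8 .
\end{equation}
Put $t=|u_-|/\Delta$, or $t=1/2$ if $\Delta=0$. Then $2tu_+=2(1-t)|u_-|\leq\Delta/2$. By (\ref{g1}) and (\ref{g2}), $g_j(u_+)^tg_j(u_-)^{1-t}\geq\frac38e^{-\Delta/2}$. The corresponding geometric mean of the two bounds (\ref{hlow}) is
\begin{equation}\label{low1}
h\geq e^{-O(mN)}e^{-N\Delta/2}\geq e^{-O(mN)}N^{-mN}.
\end{equation}

\item To obtain the exact exponent we need a second estimate of $g$. Let a setting block $u^*$, and let $\max(0,u^*)\leq u\leq U$. Put $\epsilon=e^{-u}$ and $b=2Ne^{-u^*}\geq2\epsilon$. We split $\E x=0$ into three parts. The outcomes with $x>2/\epsilon$ have probability at most $1/4$ and contribute at most $\epsilon/2$, because $\E x^2\leq1$. Those with $x\in G_u$ contribute at most $b\,g(u)+\epsilon/2$, because $\E\max(x-b,0)\leq\eta\leq\epsilon/2$. The rest have $x<-2\epsilon$ and probability at least $3/4-g(u)$. Altogether $0\leq(b+2\epsilon)g(u)-\epsilon/2$, so
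\begin{equation}\label{g3}
g(u)\geq\frac{e^{-|u-u^*|}}{8N}.
\end{equation}
Reversing the signs of $x$, $u$ and $u^*$ gives the same bound for $-U\leq u\leq\min(0,u^*)$.

\item Suppose that $\Delta>\Delta_0$, where $\Delta_0=(m-1)\ln(8N^2)+\ln N$. Consider a site with $V_j\leq\ln N$ whose final setting is not $\sigma_Z$. Its other settings block a set of measure at most $D_j=(m-1)\ln(8N^2)+V_j<\Delta$. So its final setting blocks a point of $(u_-,u_+)$ within distance $D_j+1$ of $u_+$, and also one within that distance of $u_-$. By (\ref{g2}) and (\ref{g3}),
\[
g_j(u_+)\,g_j(u_-)\geq\frac38\cdot\frac{e^{-D_j-1}}{8N}\geq8^{-m-1}e^{-V_j}N^{-(2m-1)} .
\]
The same bound holds trivially if the final setting is $\sigma_Z$. By (\ref{V}), at most $mN\ln8/\ln N$ sites have $V_j>\ln N$, and for each of them (\ref{g1}) gives $g_j(u_+)g_j(u_-)\geq e^{-O(m\ln N)}$. Multiplying the two bounds (\ref{hlow}) and using (\ref{V}) once more, we get
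\begin{equation}\label{low2}
h\geq e^{-O(m^2N)}N^{-(m-1/2)N}.
\end{equation}
If instead $\Delta\leq\Delta_0$, Eq.~(\ref{low2}) follows from the first inequality in (\ref{low1}).
\end{itemize}

Eqs.~(\ref{up3}) and (\ref{low2}) prove (\ref{main}), and (\ref{low1}) completes the uniform estimate. Conclusion (II) is established.

The same models bound the local content. One of $|u_\pm|$ is at most $m\ln(8N)$, so (\ref{g1}) and (\ref{model}) give
\begin{equation}
\ell(N,m)\geq e^{-O(mN)}N^{-2mN}.
\end{equation}
With (\ref{lh}), this shows that $-\ln\ell(N,m)$ is also of order $mN\ln N$. In particular, no finite arrangement gives an exact all-versus-nothing proof for (\ref{W}), whatever the number of sites and even with generalized measurements.

\section{The case of unequal amplitudes}

Consider now the normalized state $c_1|10\ldots0\rangle+\dots+c_N|00\ldots1\rangle$, with $N\geq3$ nonzero amplitudes. Local phases allow us to take all $c_j>0$.

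\subsection{One dominant amplitude}

Suppose that $s=\sum_{j\neq k}c_j<c_k$, and choose $\kappa>1$ with $\kappa s<c_k$. We use the notation of Sect.~5.1. In any setting, the outcomes with $|z|\leq\kappa$ have probability at least $1-\kappa^{-2}$. If all sites $j\neq k$ show such outcomes, then
\[
P\geq f_k^2\prod_{j\neq k}|\alpha_j|^2,\qquad f_k=\max\big(c_k|\beta_k|-\kappa s|\alpha_k|,\,0\big).
\]
By the triangle inequality, the sum of $f_k^2$ over the outcomes of any setting is at least $(c_k-\kappa s)^2$. Let $k$ respond with probabilities proportional to $f_k^2$, and the other sites with probabilities proportional to $|\alpha|^2$ on $|z|\leq\kappa$. This model shows that every arrangement has local content at least
\begin{equation}
(c_k-\kappa s)^2\,(1-\kappa^{-2})^{N-1}>0 .
\end{equation}

\subsection{No dominant amplitude}

Suppose that $c_k\leq\sum_{j\neq k}c_j$ for every $k$, and that every arrangement has local content at least $w>0$. We derive a contradiction, using only real labels.

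\begin{itemize}
\item We first pass to a continuum of settings. For each integer $p\geq1$, give every site $\sigma_Z$ and the measurements with labels $\{t,-1/t\}$, where $t=e^{i/p}$ with integer $|i|\leq p^2$. Encode an assignment by functions $F_j$: for $z>0$, put $F_j(z)=1$ if site $j$ holds the $t$ nearest to $z$ and $F_j(z)=0$ otherwise, and impose
\begin{equation}\label{comp}
F_j(z)+F_j(-1/z)=1 .
\end{equation}
The local part is a measure of mass $w$ on admissible assignments, which gives each joint outcome at most its quantum probability. For some $k$ and infinitely many $p$, the assignments with $k$ occupied have mass at least $w/N$. We retain only these.

The functions in $L^\infty(\mathbb R)$ with values in $[0,1]$ which obey (\ref{comp}) form a compact metrizable space in the weak-$*$ topology. A subsequence of our measures therefore converges weakly to a nonzero measure $\nu$ on $N$-tuples $F=(F_1,\dots,F_N)$ of such functions. For $\varphi\in L^1(\mathbb R^N)$ the functional
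\[
K_\varphi(F)=\int\varphi(z)\prod_jF_j(z_j)\,d^Nz
\]
is continuous. This is clear when $\varphi$ is a product, and linear combinations of products are dense in $L^1$.

The labels $z_1,\dots,z_N$ have quantum probability at most $(\sum c_jz_j)^2$. The outcome in which $k$ is occupied, $j$ shows $y$ and the other sites are empty has probability at most $1/(1+y^2)$. The grid labels converge pointwise to the labels they approximate. Hence dominated and monotone convergence give, for $\varphi\geq0$ and $j\neq k$,
\begin{equation}\label{nu}
\int K_\varphi\,d\nu\leq\int\varphi(z)\Big(\sum_ic_iz_i\Big)^2d^Nz,
\qquad\int d\nu\int F_j(y)\,dy\leq\pi .
\end{equation}

\item Next we recover the rule (R). Let $S_j$ be the set of Lebesgue density points of $\{F_j>0\}$. It differs from that set by a null set, and it contains every open interval on which $F_j>0$ almost everywhere (a.e.). We use Steinhaus' observation: the convolution of two bounded nonnegative functions of compact support is continuous, and it is positive at any sum of density points of the sets where they are positive.

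For an integer $R\geq1$, let $H_R$ be the density of $\sum c_jz_j$ under the measure $\prod F_j(z_j)\,d^Nz$ restricted to $\max|z_j|<R$. By repeated use of this observation, $H_R$ is continuous, and it is positive at $\sum c_jz_j$ whenever all $z_j\in S_j\cap(-R,R)$. Let $\varphi$ be $1/\delta$ times the indicator of $\{|\sum c_jz_j|<\delta,\ \max|z_j|<R\}$. As $\delta\to0$ we have $K_\varphi\to2H_R(0)$, while the first bound in (\ref{nu}) tends to zero. By Fatou's lemma, for $\nu$-almost every $F$ we have $H_R(0)=0$ for all $R$, and so
\begin{equation}\label{R2}
\sum_jc_jz_j\neq0\quad\text{whenever }z_j\in S_j\text{ for all }j.
\end{equation}
Also, for $j\neq k$ the integral $\int(1-F_j(z))z^{-2}dz=\int F_j(y)\,dy$ is finite for $\nu$-almost every $F$, which implies $0\in S_j$. Fix an $F$ with these properties.

\item As $N\geq3$, Steinhaus' observation shows that $\sum_{j\neq k}c_jS_j$ contains a neighbourhood of $0$. By (\ref{R2}), $S_k$ avoids a neighbourhood of $0$, and by (\ref{comp}) it is not empty. Reversing the signs of all labels if necessary, we may assume that it has negative elements. Put
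\[
a=\inf\{y>0:-y\in S_k\}\in(0,\infty),\qquad b_j=\sup\{y\geq0:-y\in S_j\}\quad(j\neq k).
\]
By (\ref{comp}), $F_k=1$ a.e.\ on $(1/a,\infty)$ and $F_j=1$ a.e.\ on $(0,1/b_j)$. These intervals lie in $S_k$ and $S_j$, so (\ref{R2}) gives, respectively,
\begin{equation}\label{two}
\sum_{j\neq k}c_jb_j\leq\frac{c_k}{a},\qquad\sum_{j\neq k}\frac{c_j}{b_j}\leq c_ka .
\end{equation}
In particular $0<b_j<\infty$. Multiplying the two relations and applying the Cauchy--Schwarz inequality yields $\sum_{j\neq k}c_j\leq c_k$. By our hypothesis equality holds. The $b_j$ are then all equal, and by (\ref{two}) they equal $1/a$. Thus $F_j=1$ a.e.\ on $(0,a)$ for all $j\neq k$.

\item It remains to exclude this case of equality. Put $\rho=c_k/\max_{j\neq k}c_j>1$. Suppose that some $S_j$ with $j\neq k$ contains a point $z\in(a,\rho a)$. Adding to $c_jz$ the contributions of labels in $[0,a)$ at the sites other than $j$ and $k$, we cover the interval $[c_jz,\,c_jz+(c_k-c_j)a)$. This has $c_ka$ in its interior, contrary to (\ref{R2}) and the definition of $a$.

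So $F_j=0$ a.e.\ on $(a,\rho a)$, and by (\ref{comp}) we have $-1/y\in S_j$ for all $y\in(a,\rho a)$ and $j\neq k$. By (\ref{R2}), $1/y\notin S_k$ for these $y$. Hence $F_k=1$ a.e.\ on $(-\rho a,-a)$.

Now let $\varphi$ be $\delta^{-N}$ times the indicator of the set
\[
\{\,|z_k|<R,\quad|z_j+z_k|<2\delta\ \text{ for all }j\neq k\,\},
\]
which is invariant under reversal of all signs. This set has volume $2R(4\delta)^{N-1}$, and on it $|\sum c_jz_j|\leq2\delta$. So the first bound in (\ref{nu}) tends to zero with $\delta$. Let $\delta$ run through a sequence tending to zero. Fatou's lemma gives $\liminf K_\varphi(F)=0$ for every integer $R$ and $\nu$-almost every $F$. But for $R>a$ and small $\delta$ the set contains the box
\[
z_k\in(-a-\delta,-a),\qquad z_j\in(a-\delta,a)\quad(j\neq k),
\]
on which $\prod F_j=1$ a.e. Thus $K_\varphi(F)\geq1$, a contradiction.
\end{itemize}

Together with Sect.~6.1, this proves (III): {\it the local content of a single-photon state can be made arbitrarily small exactly when the moduli of its amplitudes are the sides of a possibly degenerate polygon.} The condition allows the photon to be at one given site with probability as large as $1-1/N$.

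\section{Conclusions}

The locality assumption of ref.~\cite{ghirardi} has much stronger consequences once it is applied to outcomes in which many sites interfere. Three sites are enough to approach an all-versus-nothing contradiction, exponentially fast in the number of settings. With many sites the optimal failure probability is $N^{-(m-1/2+o(1))N}$. Real projective measurements attain this exponent and no generalized measurements improve it. For unequal amplitudes, the polygon inequality decides whether a fixed fraction of the runs admits a local account.

These statements concern the ideal state and ideal measurements, and we make no claim about robustness against loss. We have not determined the best base of the exponential in $m$ at fixed $N$, nor the exact local content when one amplitude dominates.

\end{document}
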